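\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bfL}{{\mathbf L}}
\newcommand{\bfH}{{\mathbf H}}
\newcommand{\bfG}{{\mathbf G}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\BarC}{\operatorname{Bar}}
\newcommand{\Cech}{\operatorname{\check{C}ech}}
\newcommand{\cocone}{\operatorname{cocone}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Descent via continuous Hamiltonians]{Descent for Fukaya categories with supports via continuous Hamiltonians}
\author{Claude}
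\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abouzaid, Groman and Varolgunes have shown that their Fukaya category with supports satisfies descent, over the Novikov ring, for weakly involutive covers. We give a short proof of this theorem in the same generality. We filter the bar construction defining the morphism complexes by functions on the manifold, and observe that descent for this filtration passes to limits from below. It then suffices to treat one square of Hamiltonians, given by an explicit formula, for which the result can be read off from cohomology modulo a small power of the Novikov parameter. The argument also applies to functions which commute only in the $C^0$ sense.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a closed symplectic manifold $M$. In \cite{AGV26}, Abouzaid, Groman and Varolgunes construct a presheaf of $A_\infty$-categories
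\[
K\mapsto \Fuk_K
\]
on the compact subsets of $M$. Their main theorem is a descent property, which extends the Mayer--Vietoris theorem for symplectic cohomology with supports \cite{V21,V23}. The purpose of this paper is to give a simpler proof of it.

The proofs in these references compute each complex by a telescope, and assemble four telescopes into a homotopy coherent diagram with acyclic slices. Most of the work goes into constructing this diagram. The proof given here does without it, and has the following features:
\begin{enumerate}
\item The computation takes place on cohomology and involves only continuation maps. The squares, prisms and hexagons of homotopies of \cite[Sections 7.3, 8.6 and 8.7]{AGV26} are not needed.
\item Admissibility is achieved by adding one generic function to all the Hamiltonians. This replaces the perturbations with prescribed signs and supports of \cite[Sections 8.4 and 8.5]{AGV26}.
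\item Continuation data are perturbed freely, so that we do not need transversality within the class of weakly monotone data as in \cite[Section 8.6]{AGV26}.
\end{enumerate}
From \cite{AGV26} we take only the construction of the categories and functors which appear in the statement. We also use the standard compactness and transversality results underlying that construction, which are stated in Section~\ref{sec:data}.

\subsection{A description of the argument}

Before completion, a morphism complex of $\Fuk_K$ is a bar construction over all Hamiltonians which are negative on $K$. Using instead the Hamiltonians which lie below a given function $h$, we obtain a complex $F(h)$. An inequality $h\leq h'$ gives an inclusion $F(h)\subset F(h')$, so any two functions determine a sequence
\begin{equation}\label{eq:MV}
F(\min(f,g))\longrightarrow F(f)\oplus F(g)\longrightarrow F(\max(f,g))
\end{equation}
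whose composition is exactly zero. The descent theorem reduces formally to the claim that, for commuting $f$ and $g$, the total complex of \eqref{eq:MV} is acyclic modulo the Novikov parameter $T$.

A cycle involves finitely many Hamiltonians, so it is still present after $f$ and $g$ are lowered slightly. We use this freedom to arrange that the four functions in \eqref{eq:MV} are non-degenerate Hamiltonians
\[
H,\qquad H+A,\qquad H+B,\qquad H+A+B,
\]
where $A,B\geq0$, and along each chord one of $A$ and $B$ vanishes. Modulo a small power of $T$, the cohomology of each term splits as a sum over chords. For each chord, the resulting square has two parallel sides which are isomorphisms, and this proves the claim.

The geometric mechanism in the last step, namely that only solutions of zero topological energy matter, is due to Varolgunes \cite[Proposition 4.1.1]{V21}, as is the induction on the number of subsets \cite[Appendix B]{V21}. Our cut-off functions $A$ and $B$ are a form of the tangentialization of \cite[Section 8.3]{AGV26}. The regularity of constant strips under a second order vanishing condition appears in \cite[Section 8.6]{AGV26}; we prove it by the usual Stokes argument for the linearized equation. Floer cohomology for continuous and semi-continuous Hamiltonians was developed by Groman \cite{Groman} and McLean \cite[Section 3]{McLean}. What we add is the use of the strict model $F(h)$ to prove descent at the level of functions, and the simplifications listed above.

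\subsection{Statement of the main results}

We work in the setting of \cite{AGV26}. Thus $c_1(M)$ is non-negative on spherical classes of positive area, the ground ring is arbitrary, and a grading structure, a bulk and a potential value are fixed. The objects are the weakly tautologically unobstructed Lagrangian branes with this potential value. Weakly involutive covers are recalled in Definition~\ref{def:involutive}. The following is \cite[Theorem 1.4]{AGV26}.

\begin{thm}\label{thm:descent}
For every weakly involutive cover $K=K_1\cup\dots\cup K_N$, restriction defines a quasi-isomorphism of $A_\infty$-categories over the Novikov ring
\begin{equation}\label{eq:descent}
\Fuk_K\longrightarrow\Cech(\Fuk;K_1,\dots,K_N).
\end{equation}
\end{thm}

We deduce it from a statement about two functions. Following Cardin and Viterbo \cite{CV}, continuous functions $f$ and $g$ on $M$ are said to \emph{$C^0$-commute} if they are uniform limits of smooth functions $f_i$ and $g_i$ for which $\{f_i,g_i\}\to0$ uniformly.

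\begin{thm}\label{thm:functions}
If $f$ and $g$ $C^0$-commute, then, for any pair of objects, the total complex of \eqref{eq:MV} is acyclic modulo $T$.
\end{thm}

The paper is arranged as follows. Section~\ref{sec:prelim} recalls the definition of the morphism complexes. In Section~\ref{sec:computing} we define $F(h)$ and compute it at low energy. Both theorems are proved in Section~\ref{sec:MV}. Appendix~\ref{sec:contractible} establishes the contractibility of the spaces of Floer data. This foundational fact is common to our proof and that of \cite{AGV26}, and is included to keep the account complete.

\section{Preliminaries from Lagrangian Floer theory}\label{sec:prelim}

Fix two objects $\bfL_0$ and $\bfL_1$. We write $\Lambda_0$ for the Novikov ring and $C/T^\delta$ for $C/T^\delta C$. Functions on $M$ are regarded as time-independent functions on $[0,1]\times M$.

\subsection{Floer data and continuation maps}\label{sec:data}

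A Hamiltonian $H$ is \emph{admissible} if its time-$1$ chords from $L_0$ to $L_1$ are non-degenerate, miss the bulk (which has codimension two), and have endpoints outside certain meagre subsets of $L_0$ and $L_1$ determined by the branes. By a \emph{Floer datum} $\bfH=(H,J)$ we mean an admissible Hamiltonian with a regular path of tame almost complex structures joining those of the branes. Its Floer complex is a finite sum
\[
CF(\bfH)=\bigoplus_\gamma \ell_\gamma
\]
of free $\Lambda_0$-modules of rank one, indexed by the chords.

A \emph{continuation datum} from $\bfH^-$ to $\bfH^+$ is a family $(H_s,J_s)$ which equals $\bfH^\pm$ for $\pm s\gg0$, with $J_s$ fixed at $t=0,1$. A solution $u$ of the associated equation, with limits $\gamma^\pm$, has topological energy
\begin{equation}\label{eq:energy}
\begin{aligned}
E(u)&=\int u^*\omega+\int_0^1 \bigl(H^+(t,\gamma^+(t))-H^-(t,\gamma^-(t))\bigr)\,dt\\
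&=\int\bigl(|\partial_su|^2+(\partial_sH_s)(t,u)\bigr)\,ds\,dt.
\end{aligned}
\end{equation}
The datum is \emph{monotone} if $\int\min_M\partial_sH_s\,ds\,dt>0$. A regular monotone datum $\fc$ defines a chain map $\kappa_\fc$. A rigid solution $u$ contributes to it $T^{E(u)}$ times an isomorphism $\ell_{\gamma^-}\to\ell_{\gamma^+}$, which records the sign, the bulk weight and the parallel transport. The differential is defined in the same way by non-constant Floer strips, so it vanishes modulo $T^\delta$ for small $\delta>0$.

We use the following classical facts (see \cite{FHS,MS,Seidel}).
\begin{itemize}
\item \emph{Transversality.} Admissible Hamiltonians form a residual subset of $C^\infty([0,1]\times M)$, and each extends to a Floer datum. A continuation datum can be made regular by an arbitrarily small perturbation of $(H,J)$ away from the ends. The same holds for a finite cubical family of data on discs, relative to any subfamily which is already regular.
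\item \emph{Compactness.} Let $\fc_k\to\fc$ be a $C^\infty$-convergent sequence of continuation data which agree for $|s|\geq1$, and let $u_k$ be solutions for $\fc_k$ with $E(u_k)$ bounded above. A subsequence converges to a solution for $\fc$ with non-constant Floer strips, discs and spheres attached, and $E(u_k)$ converges to the total energy. If nothing is attached, the convergence holds in $W^{1,p}$.
\end{itemize}

\subsection{The Fukaya category with support}\label{sec:bar}

We write out the definition given in \cite[Section 6]{AGV26}. A \emph{string} is a sequence $x=(\bfH_1,\dots,\bfH_n)$, $n\geq1$, of Floer data for the consecutive pairs in a sequence of objects which starts at $\bfL_0$ and ends at $\bfL_1$.

Strings are the objects of a dg category $\cA$ over $\bZ$. If $\bfG$ has length one, then $\cA(x,\bfG)$ is the complex of symmetric normalized cubical chains of regular monotone data on possibly broken discs with inputs $x$ and output $\bfG$ (see Appendix~\ref{sec:contractible}). By convention, $\cA(\bfG,\bfG)=\bZ$. In general, $\cA(x,y)$ is the sum of the tensor products of such complexes over all ways of cutting $x$ into consecutive substrings, one for each entry of $y$.

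Counting solutions makes $CF(x)=\bigotimes_jCF(\bfH_j)$ a covariant $\cA$-module. The chains $W(x)=C_*(\overline{\cR}_{n+1})$ on the moduli space of stable discs form a contravariant one, with $W(x)=\bZ$ for $n=1$. Remembering only the underlying stable disc gives a map of modules $\pi\colon\cA(-,\bfG)\to W$. For a set $S$ of strings, we have the two-sided bar complex
\begin{equation}\label{eq:bar}
\BarC(S;W)=\bigoplus_{\substack{k\geq0\\ x_0,\dots,x_k\in S}}CF(x_0)\otimes\cA(x_0,x_1)\otimes\dots\otimes\cA(x_{k-1},x_k)\otimes W(x_k)[k].
\end{equation}

The complex $\Fuk_K(\bfL_0,\bfL_1)$ is the $T$-adic completion of \eqref{eq:bar}, where $S$ consists of the strings all of whose Hamiltonians are negative on $[0,1]\times K$. The restriction functors are strict, are the identity on objects, and are induced by inclusions of sets of strings.

A Floer datum $\bfG\in S$ gives a chain map
\[
\iota_\bfG\colon CF(\bfG)\to\BarC(S;W),\qquad v\mapsto v\otimes1.
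\]
If $\fc$ is a regular monotone continuation datum from $\bfG$ to $\bfG'\in S$, then $v\mapsto\pm v\otimes\fc\otimes1$ is a chain homotopy
\begin{equation}\label{eq:homotopy}
\iota_\bfG\simeq\iota_{\bfG'}\circ\kappa_\fc.
\end{equation}

\subsection{Completion}

Each summand of \eqref{eq:bar} is the tensor product of a free $\Lambda_0$-module with an abelian group. Multiplication by $T$ on $\Lambda_0$ has an additive left inverse, so $T$ acts injectively on \eqref{eq:bar}.

\begin{lem}\label{lem:completion}
Let $C$ be a complex of $\Lambda_0$-modules on which $T$ acts injectively. If $C/T^\delta$ is acyclic for one $\delta>0$, then it is acyclic for every $\delta>0$, and the completion of $C$ is acyclic.
\end{lem}
\begin{proof}
By the long exact sequence, $C/T^\delta$ is acyclic exactly when $T^\delta$ is invertible on $H^*(C)$. This condition does not depend on $\delta$. When it holds, the completion is the kernel of the surjection $1-\mathrm{shift}$ from the acyclic complex $\prod_{k\geq1} C/T^k$ to itself.
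\end{proof}

\section{Computing the complex associated to a function}\label{sec:computing}

\subsection{The definition}

To a string $x=(\bfH_1,\dots,\bfH_n)$ we associate a continuous function $\tau_x$ on $[0,1]\times M$. Set $\tau_x=H_1$ if $n=1$, and otherwise
\[
\tau_x(p)=\max_{j,\,t}\ \max\bigl\{H_j(t,p),\,2^{n-1}H_j(t,p)\bigr\}.
\]
Note that $\tau_x$ is negative on $[0,1]\times K$ exactly when all the $H_j$ are. The formula, which is taken from \cite[Section 4.4]{AGV26}, is otherwise used only in the following lemma, proved in Appendix~\ref{sec:contractible}.

\begin{lem}\label{lem:contractible}
If $\bfG=(G,J)$ is a Floer datum and $\tau_x<G$, then $1\otimes\pi\colon C\otimes\cA(x,\bfG)\to C\otimes W(x)$ is a quasi-isomorphism for every complex $C$ of abelian groups.
\end{lem}

\begin{defin}
For a function $h\colon[0,1]\times M\to\bR\cup\{+\infty\}$, let
\[
F(h)=\BarC\bigl(\{x:\tau_x<h\};W\bigr).
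\]
\end{defin}

If $h\leq h'$, then $F(h)$ is a subcomplex of $F(h')$. It is a direct summand as a module, so it remains a subcomplex modulo $T^\delta$. Writing $\chi_K$ for the function which is $0$ on $K$ and $+\infty$ elsewhere, we have
\begin{equation}\label{eq:chi}
\Fuk_K(\bfL_0,\bfL_1)=\widehat{F(\chi_K)},
\end{equation}
compatibly with restriction.

\subsection{Cofinality}

\begin{lem}\label{lem:cofinal}
Let $\bfG_1,\bfG_2,\dots$ be Floer data, joined by regular monotone continuation data, such that $G_1<G_2<\cdots$ converges pointwise to $h$. For every $\delta>0$, the maps $\iota_{\bfG_i}$ induce an isomorphism
\[
\varinjlim_i H^*\bigl(CF(\bfG_i)/T^\delta\bigr)\cong H^*\bigl(F(h)/T^\delta\bigr).
\]
\end{lem}
\begin{proof}
The sets $S_i=\{x:\tau_x<G_i\}\cup\{\bfG_i\}$ increase with $i$. Since $[0,1]\times M$ is compact, their union is $\{x:\tau_x<h\}$. Factor $\iota_{\bfG_i}$ as
\[
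CF(\bfG_i)\longrightarrow\BarC\bigl(S_i;\cA(-,\bfG_i)\bigr)\overset{\pi}{\longrightarrow}\BarC(S_i;W).
\]
The first map is a chain homotopy equivalence, by the usual contraction of the bar resolution which appends the identity of $\bfG_i$. Modulo $T^\delta$, the second map is a quasi-isomorphism on each graded piece of the filtration by $k$ in \eqref{eq:bar}. Indeed, it is the identity when $x_k=\bfG_i$, and Lemma~\ref{lem:contractible} applies otherwise. The composition is therefore a quasi-isomorphism modulo $T^\delta$. Now take the direct limit, using \eqref{eq:homotopy}.
\end{proof}

Let $\bfH=(H,J)$ be a Floer datum. For $\eta>0$, the datum $\bfH-\eta=(H-\eta,J)$ has the same Floer complex as $\bfH$. If $\eta>\eta'$, adding a function of $s$ to $H$ gives a regular monotone continuation datum from $\bfH-\eta$ to $\bfH-\eta'$. Its equation is translation invariant, so its rigid solutions are constant and its continuation map is $T^{\eta-\eta'}$.

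Take $\delta$ so small that the differential of $CF(\bfH)$ vanishes modulo $T^\delta$. Lemma~\ref{lem:cofinal} then gives a splitting
\begin{equation}\label{eq:splitting}
V(H):=H^*\bigl(F(H)/T^\delta\bigr)=\bigoplus_\gamma V_\gamma(\bfH),\qquad V_\gamma(\bfH)=\varinjlim_{\eta\searrow0}\ell_\gamma/T^\delta.
\end{equation}
Explicitly, $V_\gamma(\bfH)$ consists of the classes $[\iota_{\bfH-\eta}(v)]$ with $v\in\ell_\gamma$ and $\eta>0$. We let $\gamma$ range over all paths from $L_0$ to $L_1$, setting $V_\gamma(\bfH)=0$ when $\gamma$ is not a chord of $H$.

\subsection{Inclusions at low energy}

The next result is the only place where we analyse the Floer equation.

\begin{prop}\label{prop:low}
Let $\bfH^\pm$ be Floer data such that $A=H^+-H^-$ is non-negative, and its first and second derivatives vanish on its zero set. For all sufficiently small $\delta$, the map $V(H^-)\to V(H^+)$ induced by inclusion is a direct sum of maps
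\[
V_\gamma(\bfH^-)\longrightarrow V_\gamma(\bfH^+),
\]
and this component is an isomorphism whenever $A$ vanishes along $\gamma$.
\end{prop}

\begin{proof}
A path along which $A$ vanishes is a chord of $H^-$ if and only if it is a chord of $H^+$. We call such chords \emph{shared}. Choose a smooth non-decreasing function $\beta$, equal to $0$ for $s\leq-1$ and to $1$ for $s\geq1$. Let $\fc_0$ be the continuation datum with $H_s=H^-+\beta(s)A$ and with any interpolation of the almost complex structures over $[-1,1]$. It need not be regular.

\textbf{Step 1: Solutions of zero energy.}
By \eqref{eq:energy}, a solution for $\fc_0$ has $E\geq0$, with equality exactly for the constant strips $u(s,t)=\gamma(t)$ at shared chords. We claim that these strips are regular.

Along a shared chord $\gamma$, all the $H_s$ have the same linearized flow. Use it to trivialize $\gamma^*TM$ symplectically. The linearized operator becomes
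\[
\zeta\mapsto\partial_s\zeta+J_{s,t}\,\partial_t\zeta,
\]
where $\zeta$ maps the strip to a fixed symplectic vector space, with boundary values in two fixed transverse Lagrangian subspaces. Deforming $J_{s,t}$ to a constant shows that the index is zero. An element $\zeta$ of the kernel decays exponentially, and the primitive $\frac12\omega(\zeta,d\zeta)$ of $\zeta^*\omega$ vanishes on the boundary. By Stokes' theorem,
\[
\int\omega(\partial_s\zeta,J_{s,t}\,\partial_s\zeta)\,ds\,dt=\int\zeta^*\omega=0.
\]
Tameness gives $\partial_s\zeta=0$, and hence $\zeta=0$. The operator is thus invertible.

\textbf{Step 2: Perturbation.}
Consider data $\fc$ which are $C^\infty$-close to $\fc_0$ and agree with it for $|s|\geq1$, with no monotonicity requirement. By the implicit function theorem, the constant strip at a shared chord $\gamma$ deforms to a locally unique solution $u_\gamma$ for $\fc$. It has $E(u_\gamma)=0$, by the first line of \eqref{eq:energy}.

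There exist $\delta>0$ and a neighbourhood of $\fc_0$ in which the $u_\gamma$ are the only solutions with $E<\delta$. Otherwise, we could find other solutions $u_k$, for data $\fc_k\to\fc_0$, with $E(u_k)<1/k$. A subsequence would converge to a configuration for $\fc_0$ of total energy at most zero. Attached strips and bubbles have positive energy, so this configuration is just the constant strip at a shared chord. This contradicts local uniqueness.

The isomorphism $\ell_\gamma\to\ell_\gamma$ associated to $u_\gamma$ is that of the constant strip, so it does not depend on $\fc$. Let $\kappa_0\colon CF(\bfH^-)\to CF(\bfH^+)$ be the module map given by these isomorphisms on shared chords, and by zero on all other chords.

\textbf{Step 3: Restoring monotonicity.}
Given $\eta>\eta'>0$, choose a regular $\fc$ in the above neighbourhood which is so close to $\fc_0$ that
\[
\int\min_M\partial_sH_s\,ds\,dt>-(\eta-\eta').
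\]
Add $-\eta+(\eta-\eta')\beta(s)$ to its Hamiltonian. This leaves the equation unchanged and raises all energies by $\eta-\eta'$. We obtain a regular monotone datum from $\bfH^--\eta$ to $\bfH^+-\eta'$, whose continuation map is $T^{\eta-\eta'}\kappa_0$ modulo $T^\delta$. Applying \eqref{eq:homotopy} twice, we find that in $V(H^+)$
\[
[\iota_{\bfH^--\eta}(v)]=[\iota_{\bfH^+-\eta'}(T^{\eta-\eta'}\kappa_0v)]=[\iota_{\bfH^+-\eta}(\kappa_0v)].
\]
As neither $\delta$ nor $\kappa_0$ depends on $\eta$, the map $V(H^-)\to V(H^+)$ is the one induced by $\kappa_0$ on the direct limits \eqref{eq:splitting}.
\end{proof}

\section{The Mayer--Vietoris property}\label{sec:MV}

\subsection{The statement}

\begin{defin}[\cite{V23,AGV26}]\label{def:involutive}
A cover $K=K_1\cup\dots\cup K_N$ by compact subsets is \emph{weakly involutive} if there are smooth functions $f_{m,1}<f_{m,2}<\cdots$ on $M$, for $1\leq m\leq N$, such that
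\[
K_m=\bigcap_i\{f_{m,i}<0\}\qquad\text{and}\qquad\{f_{m,i},f_{m',i}\}=0\quad\text{for all }m,m',i.
\]
\end{defin}

Given functions $h_1,\dots,h_N$, write $h_I=\max_{m\in I}h_m$ for non-empty $I\subset\{1,\dots,N\}$, and $h_\varnothing=\min_mh_m$. The inclusions define an ordered \v{C}ech complex with an augmentation
\begin{equation}\label{eq:augmentation}
F(h_\varnothing)\longrightarrow\check C(h_1,\dots,h_N)=\bigoplus_{I\neq\varnothing}F(h_I)[1-|I|].
\end{equation}
We say that $(h_1,\dots,h_N)$ \emph{satisfies descent} if the cone of \eqref{eq:augmentation} is acyclic modulo $T$. For $N=2$, this cone is the total complex of \eqref{eq:MV}.

The functor \eqref{eq:descent} is the identity on objects. By \eqref{eq:chi}, its action on morphisms from $\bfL_0$ to $\bfL_1$ is the completion of \eqref{eq:augmentation} for $h_m=\chi_{K_m}$. In view of Lemma~\ref{lem:completion}, Theorem~\ref{thm:descent} will follow once we show that $(\chi_{K_1},\dots,\chi_{K_N})$ satisfies descent.

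\begin{lem}\label{lem:limit}
Let $(h_{1,i},\dots,h_{N,i})$, for $i\geq1$, be tuples of continuous functions which satisfy descent. Suppose that $h_{m,i}\leq h_m$, and that the tuples converge to $(h_1,\dots,h_N)$, either uniformly, or pointwise and monotonically. Then $(h_1,\dots,h_N)$ satisfies descent.
\end{lem}
\begin{proof}
The functions $h_{I,i}$ converge to $h_I$ in the same sense. By compactness, $\tau_x<h_I$ implies that $\tau_x<h_{I,i}$ for all large $i$. A cycle in the cone of \eqref{eq:augmentation} modulo $T$ involves finitely many strings. It therefore lies in the subcomplex associated to $(h_{1,i},\dots,h_{N,i})$ for some $i$, where it is a boundary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:functions}}

By Lemma~\ref{lem:limit}, it is enough to approximate $(f,g)$ uniformly from below by pairs which satisfy descent.

\textbf{Step 1: Four Hamiltonians.}
Fix $\epsilon>0$. Choose smooth functions $\tilde f$ and $\tilde g$, within $\epsilon$ of $f$ and $g$, with $|\{\tilde f,\tilde g\}|<\epsilon$. Choose a smooth function $\theta\colon\bR\to[0,\infty)$ with zero set $(-\infty,\epsilon]$, such that $|\theta(r)-r|\leq2\epsilon$ for $r\geq0$. Put
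\[
q=\tilde f-\tilde g,\qquad A=\theta(q),\qquad B=\theta(-q).
\]
Then $AB=0$ and $|q-A+B|\leq2\epsilon$, and each of $A$ and $B$ vanishes to infinite order on its zero set. For $a,b\in\{0,1\}$, define
\begin{equation}\label{eq:four}
H_{ab}=(\tilde f-A-4\epsilon+P)+aA+bB.
\end{equation}
Here $P\in C^\infty([0,1]\times M)$ is chosen so that $|P|<\epsilon$, $|\{q,P_t\}|<\epsilon$, and the four Hamiltonians are admissible. This is possible because an intersection of four residual sets is dense. Extend the $H_{ab}$ to Floer data $\bfH_{ab}$.

Since $AB=0$, we have $H_{00}=\min(H_{10},H_{01})$ and $H_{11}=\max(H_{10},H_{01})$. Moreover,
\[
H_{10}=\tilde f-4\epsilon+P,\qquad H_{01}=\tilde g+(q-A+B)-4\epsilon+P,
\]
so that $f-8\epsilon\leq H_{10}\leq f$ and $g-8\epsilon\leq H_{01}\leq g$. It remains to show that $(H_{10},H_{01})$ satisfies descent.

\textbf{Step 2: Separation.}
As $A$ and $B$ are functions of $q$, we have
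\[
|\{q,H_{ab}\}|=|\{\tilde f,\tilde g\}+\{q,P_t\}|<2\epsilon.
\]
Hence $q$ varies by less than $2\epsilon$ along a chord of any $H_{ab}$. Such a chord cannot meet both $\{q>\epsilon\}$ and $\{q<-\epsilon\}$, so one of $A$ and $B$ vanishes along it.

\textbf{Step 3: Acyclicity.}
Take $\delta$ small enough for Proposition~\ref{prop:low} to apply to the four inclusions among the $F(H_{ab})$. The commutative square which they induce on cohomology modulo $T^\delta$ is then the direct sum, over paths $\gamma$, of the squares
\[
\begin{array}{ccc}
V_\gamma(\bfH_{00})&\longrightarrow&V_\gamma(\bfH_{10})\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
V_\gamma(\bfH_{01})&\longrightarrow&V_\gamma(\bfH_{11}).
\end{array}
\]
If $A$ vanishes along $\gamma$, both horizontal maps are isomorphisms. If $B$ vanishes along $\gamma$, both vertical maps are. For any other path, the square is zero by Step~2. Consequently, the sequence
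\[
0\to V(H_{00})\to V(H_{10})\oplus V(H_{01})\to V(H_{11})\to0
\]
is exact. This sequence is the first page of the spectral sequence for the three-step filtration of the total complex of \eqref{eq:MV} for $(H_{10},H_{01})$, taken modulo $T^\delta$. That complex is therefore acyclic modulo $T^\delta$, and hence modulo $T$ by Lemma~\ref{lem:completion}. \qed

\subsection{Several functions and conclusion}

\begin{cor}\label{cor:many}
Let $f_1,\dots,f_k$ be pairwise Poisson commuting smooth functions on $M$. Any tuple $(h_1,\dots,h_N)$ of continuous functions of $(f_1,\dots,f_k)$ satisfies descent.
\end{cor}
\begin{proof}
The case $N=1$ is trivial. Polynomials in $f_1,\dots,f_k$ Poisson commute, so any two continuous functions of $(f_1,\dots,f_k)$ $C^0$-commute, by the Weierstrass theorem. The case $N=2$ thus follows from Theorem~\ref{thm:functions}.

For $N>2$, put $h=\min_{m<N}h_m$ and $h'_m=\max(h_m,h_N)$. These are again continuous functions of $(f_1,\dots,f_k)$, and $\min_{m<N}h'_m=\max(h,h_N)$. Sorting the sets $I$ according to whether they contain $N$ gives
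\[
\check C(h_1,\dots,h_N)=\cocone\bigl(\check C(h_1,\dots,h_{N-1})\oplus F(h_N)\to\check C(h'_1,\dots,h'_{N-1})\bigr).
\]
By induction, the augmentations define a quasi-isomorphism modulo $T$ to this complex from
\[
\check C(h,h_N)=\cocone\bigl(F(h)\oplus F(h_N)\to F(\max(h,h_N))\bigr).
\]
Its composition with the augmentation of $\check C(h,h_N)$ is \eqref{eq:augmentation}, so we conclude by the case $N=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
With $f_{m,i}$ as in Definition~\ref{def:involutive}, set
\[
h_{m,i}=i\cdot\max(f_{m,i},0).
\]
For each $i$, the tuple $(h_{1,i},\dots,h_{N,i})$ satisfies descent by Corollary~\ref{cor:many}. The functions $h_{m,i}$ are non-decreasing in $i$ and vanish on $K_m$. At a point $p\notin K_m$, the strictly increasing sequence $f_{m,i}(p)$ is eventually positive, so $h_{m,i}(p)\to+\infty$. Thus $h_{m,i}$ increases to $\chi_{K_m}$, and $(\chi_{K_1},\dots,\chi_{K_N})$ satisfies descent by Lemma~\ref{lem:limit}.
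\end{proof}

\subsection{Two remarks}

\begin{rem}
Theorem~\ref{thm:descent} remains true if the $f_{m,i}$ are only continuous, provided that for each $i$ the tuple $(f_{1,i},\dots,f_{N,i})$ is a uniform limit of smooth tuples whose pairwise brackets tend uniformly to zero. Indeed, polynomials in such a tuple $C^0$-commute by the chain rule, and $C^0$-commutation is preserved by uniform limits. This is all that Corollary~\ref{cor:many} uses.
\end{rem}

\begin{rem}
The comparison with telescopes \cite[Theorem 1.3]{AGV26} was not used, but it follows from Section~\ref{sec:computing}. For an acceleration datum, the maps $\iota_{\bfG_i}$ and the homotopies \eqref{eq:homotopy} define a map from the telescope to $F(\chi_K)$. It is a quasi-isomorphism modulo $T$ by Lemma~\ref{lem:cofinal}, and hence after completion by Lemma~\ref{lem:completion}.
\end{rem}

\appendix

\section{Spaces of Floer data}\label{sec:contractible}

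We prove Lemma~\ref{lem:contractible}. The argument is adapted from \cite[Section 2]{AGV24} and \cite[Section 4.4]{AGV26}, and we claim no novelty for it.

\subsection{Conventions about cubes}

We recall the definitions of \cite[Sections 4.2 and 4.3]{AGV26}. An \emph{unbroken datum} with inputs $x=(\bfH_1,\dots,\bfH_n)$ and output $\bfG$ consists of:
\begin{enumerate}
\item a disc $\Sigma$ with $n$ inputs, one output, and disjoint holomorphic strip-like ends, which for $n=1$ extend to identifications of $\Sigma$ with the strip;
\item a closed $1$-form $\alpha$ vanishing on $\partial\Sigma$, normalized to equal $dt$ on the output end, and equal to $w_j\,dt$ on the $j$th input end, where $w_j\geq2^{1-n}$;
\item tame almost complex structures $J$ parametrized by $\Sigma$, with the values prescribed by the branes on $\partial\Sigma$ and by the Floer data on the ends;
\item a function $H$ on $\Sigma\times M$, equal to $H_j/w_j$ and $G$ on the respective ends, such that $\int_\Sigma\min_M(d_\Sigma H\wedge\alpha)>0$.
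\end{enumerate}
Stokes' theorem gives $\sum w_j=1$. A \emph{broken datum} is a tree of unbroken ones whose labels match at the nodes. Each node $e$ can be glued with a parameter $r_e\in[0,1)$, where $r_e=0$ leaves it unglued.

An \emph{$m$-cube} assigns to each face $\sigma$ of $[0,1]^m$ a chart over the collar $U_\sigma\cong\sigma^\circ\times[0,\epsilon_0)^{\operatorname{codim}\sigma}$, for a fixed $\epsilon_0<1/2$. The chart consists of a smooth family $b_\sigma$ of data with a fixed set of nodes $\cN_\sigma$, and smooth gluing parameters $r_e$ for $e\in\cN_\sigma$. Each $r_e$ vanishes on $\sigma^\circ$, and on every open stratum it vanishes either identically or nowhere. If $\sigma\subset\sigma'$, then $\cN_{\sigma'}\subset\cN_\sigma$. On the overlap, $b_{\sigma'}$ is obtained from $b_\sigma$ by gluing the nodes outside $\cN_{\sigma'}$, and the remaining nodes have the same parameters in both charts.

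\subsection{Proof of Lemma~\ref{lem:contractible}}

Let $Y$ be a finitely generated symmetric cubical set of regular cubes with inputs $x$ and output $\bfG$. We shall deform $Y$ to a single datum by finitely many homotopies. By transversality, this datum and the homotopies can then be made regular, relative to $Y$. The inclusion $C_*(Y)\to\cA(x,\bfG)$ is thus chain homotopic to a map which factors through the augmentation to $\bZ$.

Taking the direct limit over $Y$, and noting that Step~2 below also shows that data exist, we see that the augmentation $C\otimes\cA(x,\bfG)\to C$ is a quasi-isomorphism. The same holds for $W(x)$, because $\overline{\cR}_{n+1}$ is contractible. Since $\pi$ preserves augmentations, the lemma follows. It remains to construct the deformation.

\textbf{Step 1: Gluing the nodes.}
Choose a partition of unity on $[0,1]$ subordinate to its three collars. Taking products gives a partition of unity $(\phi_\sigma)$ on every cube, subordinate to $(U_\sigma)$. At a point $y$, use the chart of the smallest face $\sigma(y)$ whose collar contains $y$. At time $\lambda\in[0,1]$, replace its gluing parameters by
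\[
r_e^\lambda=r_e+\frac\lambda2\,(1-r_e)\sum_{\sigma\supset\sigma(y),\ e\in\cN_\sigma}\phi_\sigma(y).
\]
Near a point $y_0$, only the $\phi_\sigma$ with $\sigma\supset\sigma(y_0)$ are non-zero. The deformation can therefore be computed in the single chart of $\sigma(y_0)$, and it is smooth. If $r_e(y)=0$, then $e$ is a node in every chart containing $y$, so the sum equals $1$. Hence every node is glued when $\lambda>0$.

This homotopy is an $(m+1)$-cube. Its chart at $\{0\}\times\sigma$ is obtained by gluing only the nodes outside $\cN_\sigma$, and has parameters $r_e^\lambda$ for $e\in\cN_\sigma$. Its other charts have no nodes. The product form of $\phi_\sigma$ makes the construction compatible with faces, degeneracies and permutations. We may thus assume that $Y$ consists of smooth families of unbroken data.

\textbf{Step 2: Standardizing the Hamiltonian.}
We choose a function $H'$ on $\Sigma\times M$ with $d_\Sigma H'\wedge\alpha=0$, such that $H'\geq H_j/w_j$ on the $j$th input end and $H'<G$ on the output end. For $n\geq2$, fix a smooth function $H'$ on $M$ with $\tau_x<H'<\min_tG$. This works because $1\leq1/w_j\leq2^{n-1}$ implies $H_j/w_j\leq\tau_x$. For $n=1$, fix a smooth extension of $H_1$ to $\bR\times M$, and let $H'=H_1(\tilde t,\cdot)$, where $\tilde t$ is the primitive of $\alpha$ which equals $t$ on the ends.

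Define $H^{\mathrm{std}}$ to be $H'$ outside the ends. On the first unit of length of each end, interpolate between $H'$ and the value prescribed in (4), using a fixed monotone cut-off function of $s$. Then $d_\Sigma H^{\mathrm{std}}\wedge\alpha\geq0$, and its minimum over $M$ is positive somewhere on the output end. So $H^{\mathrm{std}}$ satisfies (4) once the ends are shortened by one unit.

We deform our family by shortening the ends in this way, and then moving $H$ linearly to $H^{\mathrm{std}}$. This is allowed because (4) is a convex condition on $H$. The resulting family is a smooth function of the original data (1)--(3), so it suffices to contract these.

\textbf{Step 3: Contracting the remaining data.}
For a given disc with ends, the forms in (2) make up a convex set, which is non-empty since we may take $w_j=1/n$. The choices in (3) also make up a non-empty convex set, after the Cayley transform. A deformation of the discs and their ends therefore lifts to $(\alpha,J)$ by partitions of unity, and over a fixed disc these data can be contracted linearly. This leaves the data (1).

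For $n=1$, their only modulus is the distance between the two ends. For $n\geq2$, identify $\Sigma$ with the upper half-plane, with the output at $\infty$ and the inputs at $0=p_1<\dots<p_n=1$. In the coordinate $z-p_j$, or $-1/z$ at the output, an end is a holomorphic embedding $\varphi$ of a half-disc with $\varphi(0)=0$. First shrink it to $\varphi(cz)$, with one small constant $c>0$ for the whole compact family. Then deform it through $\varphi(\lambda cz)/\lambda$, as $\lambda$ decreases from $1$ to $0$. For small $c$ the ends stay disjoint, and they become regions bounded by round semicircles. The centres and radii of disjoint ends of this kind form a convex set, which we contract to a point. \qed

\end{document}
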